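# Small quantum state designs from projective toric designs and mutually unbiased bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum state $t$-design in dimension $d$ is a weighted set of pure states that reproduces the first $t$ moments of a Haar-random state. For fixed $t$, it needs $\Omega(d^t)$ states. To our knowledge, the smallest known exact designs have $O(d^4)$ states for $t=3$ and $O(d^{2t-1})$ states for $t\geq4$. We lower the exponent for every $t\geq3$. In each prime-power dimension $d$, we add $d^2$ explicit orthonormal bases to a complete set of mutually unbiased bases (MUBs) and obtain a $3$-design of size $d^3+d^2+d$. This determines the minimal size of a $3$-design in all dimensions to within a factor of $2+o(1)$. For general $t$, we combine projective toric designs with $t$-wise independent bits to obtain $t$-designs of size $O(d^{\lfloor3t/2\rfloor})$. We prove that concatenating simplex and projective toric designs cannot give a smaller exponent for any $t\geq3$. We also obtain uniformly weighted state $3$-designs and spherical $7$-designs of the optimal cubic order in infinitely many dimensions.

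## 1 Introduction

A $t$-design replaces integration over a probability space by a finite sum with positive weights, without error on polynomials of degree at most $t$. Spherical designs [2] are a standard example. When the space is the set $\mathbb{CP}^{d-1}$ of pure states, one speaks of *quantum state designs*. State $2$-designs give optimal measurements for linear tomography [3] and include complete sets of MUBs [4, 5]. State $3$-designs control the variance in shadow estimation [6].

A state is specified by a probability vector and a list of relative phases. One can therefore build a state design by *concatenating* a design on the simplex with a design on the projective torus [7]. Iosue, Mooney, Ehrenberg and Gorshkov [1] developed this approach. They recovered the almost-minimal $2$-designs of Ref. [8], and they found uniformly weighted $2$-designs of size $d(d+1)$ that are not complete sets of MUBs. For $t>2$, their method gives about $|D|d^t$ states, where $D$ is a simplex $t$-design, and they asked whether it leads to similarly good families.

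This paper treats all $t>2$. Writing $N_t(d)$ for the minimal size of a weighted state $t$-design, we obtain the following bounds as $d\to\infty$.

| | Lower bound | Previous upper bound | This work |
|---|---|---|---|
| $t=3$ | $d^2(d+1)/2$ | $O(d^4)$ [7] | $(1+o(1))\,d^3$ |
| $t\geq4$ | $\Omega_t(d^t)$ | $O_t(d^{2t-1})$ [9, 10] | $O_t(d^{\lfloor3t/2\rfloor})$ |

*Relation to prior work.* The previous upper bounds are due to Kuperberg [7, 9], and Dillon [10] obtains the same general exponent. They are stated for real spheres and pass to state designs under the Hopf map. Order $d^t$ is attainable if negative weights are allowed [10], but we require positive weights. Qubit stabilizer states form a $3$-design of superpolynomial size [11]. Yang, Chen and Zhu [12] use $O(d^2)$ bases for optimal shadow estimation without constructing an exact $3$-design. For uniformly weighted designs on $S^{n-1}$, the optimal order is known at strength $5$ [13]. At strength $7$ there are families of size $O(n^4)$ in special dimensions [7] and $O(n^6)$ in others [14], and Ref. [15] records cubic size as open.

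Several of our tools are borrowed. Writing a cubature rule as a convolution, thinning it with a code, and projecting a Gaussian rule radially are all ideas from Ref. [9] (see also Ref. [16]). Ambainis and Emerson [17] used amplitudes and phases of limited independence for approximate designs. The basis $C_0$ of Section 4 is the eigenbasis of a finite harmonic oscillator [18, 19], and its qubit version appears in the approximate $4$-designs of Ref. [20]. Lifting a design by placing copies on several latitudes is a standard device, used for instance in Refs. [13, 15].

The new results are the limit on concatenation in Section 2.2 (Proposition 4), the construction for general $t$ in Section 3 (Proposition 8 and Theorem 9), and the exact $3$-designs of Section 4 (Theorems 10 and 13). Sections 3 and 4 can be read independently.

## 2 Theory of weighted state designs

For $x\in\mathbb C^d$, let $P_x=|x\rangle\langle x|$. Let $\Pi_t$ be the projector onto the symmetric subspace of $(\mathbb C^d)^{\otimes t}$.

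**Definition 1 (State design).** A *state $t$-design* is a finite set of states $\psi$, with positive weights $w(\psi)$, such that
$$\sum_\psi w(\psi)P_\psi^{\otimes t}=\Pi_t/\operatorname{Tr}\Pi_t .$$

Taking partial traces shows that a $t$-design is also a $(t-1)$-design. The standard lower bound [3] is
$$N_t(d)\geq\binom{d+\lceil t/2\rceil-1}{\lceil t/2\rceil}\binom{d+\lfloor t/2\rfloor-1}{\lfloor t/2\rfloor}.\tag{1}$$

**Definition 2 (Projective toric design [1]).** Let $P(T^n)$ be the set of $n$-tuples of angles modulo a common shift. A *$P(T^n)$ $t$-design* is a finitely supported probability distribution on $P(T^n)$ with the following property. For all $a,b\in\{1,\dots,n\}^t$, the mean of $\exp\big(i\sum_{k}(\phi_{a_k}-\phi_{b_k})\big)$ is $1$ if $a$ and $b$ agree as multisets, and $0$ otherwise.

We use three known facts, with $t$ fixed.

* **(F1)** For every $n$, there is a $P(T^n)$ $t$-design of size $O_t(n^t)$ [7, Thm. 3.3], [1, Sec. 3.1].
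* **(F2)** Every $P(T^n)$ $t$-design has size $\Omega_t(n^t)$ [7, Cor. 5.4].
* **(F3)** For every $n$, there is a random string of $n$ bits, taking at most $2(2n)^{\lfloor t/2\rfloor}$ values, in which any $t$ bits are independent and fair. It comes from a dual BCH code [9, Sec. 2].

### 2.1 Designs from unnormalized vectors

The following observation is standard (cf. Refs. [9, 10]).

**Lemma 3.** *Suppose that a random vector $x\in\mathbb C^d$ takes at most $N$ values and that $\mathbb E P_x^{\otimes t}=c\,\Pi_t$ with $c>0$. Then $N_t(d)\leq N$. Moreover, $N_t(d)$ is nondecreasing in $d$.*

*Proof.* For each nonzero value $x$, give the state $x/\|x\|$ the weight $\Pr(x)\|x\|^{2t}/(c\operatorname{Tr}\Pi_t)$. This is a $t$-design. For monotonicity, draw a state from a $t$-design in dimension $d+1$ and delete its last coordinate. The resulting vector satisfies the hypothesis in dimension $d$. ∎

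### 2.2 Minimal concatenated designs

A *simplex $t$-design* is a finite set $D$ of probability vectors, with positive weights $w$, that integrates polynomials of degree at most $t$ as the uniform measure on the simplex does. Choose a $P(T^d)$ $t$-design $X_p$ for each $p\in D$. Then the states
$$\sum_j\sqrt{p_j}\,e^{i\phi_j}|j\rangle,\qquad p\in D,\ \phi\in X_p,$$
form a state $t$-design under the product weights [1, 7]. We call it *concatenated*. For $t=2$ such designs can be almost minimal. This fails for every larger $t$.

**Proposition 4.** *For $t\geq3$, every concatenated $t$-design contains $\Omega_t(d^{\lfloor3t/2\rfloor})$ distinct states.*

*Proof.* We may assume $d\geq3$. Put $Z(p)=d\sum_jp_j^2$. Cauchy–Schwarz gives $Z^2\leq d^2\sum_jp_j^3$. The second and third moments of the simplex therefore give
$$\mathbb E_DZ=\frac{2d}{d+1}\geq\frac32,\qquad \mathbb E_DZ^2\leq\frac{6d^2}{(d+1)(d+2)}\leq6 .$$
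Let $G=\{p\in D:5/4\leq Z(p)\leq48\}$. Then $3/2\leq5/4+48\,w(G)+6/48$, so $w(G)\geq1/384$.

We next bound the weight of a single point $p^*\in G$. Put $s=\lfloor t/2\rfloor$ and $h=p^*-(1/d,\dots,1/d)$. Then $\sum_jh_j=0$ and $h\cdot p^*=\|h\|^2\geq1/(4d)$. A uniform point of the simplex is $p=g/\sum_jg_j$, where the $g_j$ are independent exponential variables of mean $1$. Since $p$ is independent of $\sum_jg_j$,
$$w(p^*)\|h\|^{4s}\leq\mathbb E(h\cdot p)^{2s}\leq d^{-2s}\,\mathbb E\Big(\sum_jh_j(g_j-1)\Big)^{2s}\leq C_s\,d^{-2s}\|h\|^{2s}.$$
For the last step, expand the power. Terms in which an index occurs exactly once vanish, and $\sum_j|h_j|^k\leq\|h\|^k$ for $k\geq2$. It follows that $w(p^*)=O_t(d^{-s})$, and so $|G|=\Omega_t(d^s)$.

Each $p\in G$ has at least $d/Z(p)\geq d/48$ nonzero entries. The restriction of $X_p$ to these entries is a projective toric $t$-design, so by (F2) it produces $\Omega_t(d^t)$ distinct states. Different $p$ produce different states. ∎

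## 3 Relation to projective toric designs

In this section we attain the exponent $\lfloor3t/2\rfloor$ without constructing a simplex design. Each coordinate of our vector will be a sum of several phases, and each amplitude in that sum will depend on a single bit. The main step is to show that such a sum can have exactly Gaussian moments up to any prescribed order.

### 3.1 Gaussian moments from bits and phases

**Definition 5 (Bit–phase sum).** A *bit–phase sum* is a random variable
$$Y=\sum_{j=1}^Mr_j(\sigma_{\ell(j)})\,e^{i\phi_j}.\tag{2}$$
Here $\sigma_1,\dots,\sigma_L$ are fair bits and $\phi_1,\dots,\phi_M$ are uniform angles, all independent. The indices $\ell(j)$ and the functions $r_j:\{0,1\}\to[0,\infty)$ are fixed. The sum is *plain* if every $r_j$ is constant.

The law of $Y$ is rotation invariant, so $\mathbb EY^a\bar Y^b=0$ for $a\neq b$. Define the formal power series
$$F_Y(z)=\sum_{k\geq0}\frac{\mathbb E|Y|^{2k}}{(k!)^2}z^k,\qquad K_Y=\log F_Y .$$
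The Gaussian moments $\mathbb E|Y|^{2k}=k!$ correspond to $K_Y=z$. Since $\mathbb Ee^{\alpha Y+\beta\bar Y}=F_Y(\alpha\beta)$, the series $K_Y$ is additive over independent summands.

Let $\mathcal K$ be the set of all $K_Y$, and let $\mathcal K_0$ be the subset coming from plain sums. Both are closed under addition and under $z\mapsto cz$ for $c\geq0$. One bit can switch between two plain sums. Hence, for $A,B\in\mathcal K_0$,
$$\log\frac{e^A+e^B}{2}=\frac{A+B}{2}+\log\cosh\frac{A-B}{2}\ \in\ \mathcal K.\tag{3}$$
We write $[z^k]K$ for the coefficient of $z^k$ in $K$.

**Lemma 6.** *For every $k\geq1$ and every real polynomial $Q$ with $Q(0)=0$, there are $A,B\in\mathcal K_0$ with $A-B\equiv Q\pmod{z^{k+1}}$.*

*Proof.* Let $\Lambda=\sum_n\lambda_nz^n=z-z^2/4+\cdots$ be the series of a single phase. The function $F=e^\Lambda=\sum_nz^n/(n!)^2$ satisfies $zF''+F'=F$. Thus $g=\Lambda'=\sum_ng_nz^n$ satisfies $zg'+zg^2+g=1$, which gives
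$$g_0=1,\qquad(n+1)g_n=-\sum_{i+j=n-1}g_ig_j\quad(n\geq1).$$
By induction $(-1)^ng_n>0$, so $\lambda_n\neq0$ for all $n\geq1$.

The first $k$ coefficients of $\sum_{j=1}^k\Lambda(c_jz)$ are $\lambda_n\sum_jc_j^n$, for $1\leq n\leq k$. At distinct positive $c_j$, their Jacobian is a nonzero multiple of a Vandermonde determinant. The truncations of elements of $\mathcal K_0$ therefore include an open subset of $\mathbb R^k$. Their differences form an additive group containing a neighborhood of $0$, and that group must be $\mathbb R^k$. ∎

**Lemma 7.** *For every $k\geq2$, the coefficient $[z^k]K$ takes both signs as $K$ ranges over $\mathcal K$.*

*Proof.* Let $k=2$. The series $\Lambda$ gives a negative value. Choose $A,B\in\mathcal K_0$ with $A-B\equiv2z\pmod{z^3}$, and apply Eq. (3) to $NA$ and $NB$ for a positive integer $N$. The coefficient of $z^2$ is $N^2/2+O(N)$, which is positive for large $N$.

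Now let $k\geq3$. Use Lemma 6 to choose $A_1-B_1\equiv2z^{k-1}$ and, for a real parameter $a$, to choose $A_2-B_2\equiv2az$, both modulo $z^{k+1}$. Apply Eq. (3) to $NA_1+A_2$ and $NB_1+B_2$. In $\log\cosh(az+Nz^{k-1})$, the only term of degree at most $k$ that involves $N$ is $aNz^k$. The resulting coefficient of $z^k$ is therefore
$$N\Big(a+\tfrac12[z^k](A_1+B_1)\Big)+C(a),$$
where $C(a)$ does not depend on $N$. Choose $a$ so that the bracket has the desired sign, and then take $N$ large. ∎

**Proposition 8.** *For every $t\geq1$, there is a bit–phase sum $Y$ with $\mathbb E|Y|^{2k}=k!$ for all $0\leq k\leq t$.*

*Proof.* We show by induction on $k\geq2$ that, for each $\varepsilon=\pm1$, the set $\mathcal K$ contains a series of the form
$$K_{k,\varepsilon}=cz+\varepsilon z^k+O(z^{k+1}).$$
Start with a series whose $z^k$ coefficient has sign $\varepsilon$, as given by Lemma 7. For $j=2,\dots,k-1$ in turn, let $b$ be the current coefficient of $z^j$. If $b\neq0$, add
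$$N\,K_{j,-\operatorname{sgn}b}\big((|b|/N)^{1/j}z\big)\in\mathcal K .$$
This cancels the $z^j$ term and leaves the coefficients of $z^2,\dots,z^{j-1}$ unchanged. It changes the coefficient of $z^k$ by $O(N^{1-k/j})$, so for a large integer $N$ that coefficient keeps its sign. After the last step, rescale $z$ to make the coefficient equal to $\varepsilon$. This completes the induction.

Let $Y$ have the series $K_{t+1,1}$. This series is nonzero, so $c=\mathbb E|Y|^2>0$. After dividing $Y$ by $\sqrt c$, we have $F_Y\equiv e^z\pmod{z^{t+1}}$, as required. ∎

For example, $Y=\sqrt2\,\sigma e^{i\phi}$ works for $t=2$. Bits are needed for every $t\geq2$, because a nonzero plain sum has $[z^2]K_Y<0$.

### 3.2 Families of designs for every $t$

**Theorem 9.** *For every $t$, there is a constant $C_t$ such that $N_t(d)\leq C_t\,d^{\lfloor3t/2\rfloor}$ for all $d$.*

*Proof.* Fix $Y$ as in Proposition 8, written in the form (2). The numbers $M$ and $L$ depend only on $t$. Draw $(\phi_{n,j})$ from a $P(T^{Md})$ $t$-design as in (F1), with fixed representatives. Independently, draw $Ld$ bits $(\sigma_{n,\ell})$ as in (F3). Define
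$$x_n=\sum_{j=1}^Mr_j(\sigma_{n,\ell(j)})\,e^{i\phi_{n,j}},\qquad n=1,\dots,d.$$
The vector $x$ takes $O_t(d^t\cdot d^{\lfloor t/2\rfloor})$ values.

Expand an entry $\prod_{k=1}^tx_{a_k}\bar x_{b_k}$ of $P_x^{\otimes t}$, and first average over the angles. By Definition 2, the result is the same as for independent uniform angles. A term survives only if its $t$ unconjugated phases match its $t$ conjugated phases. Its $2t$ amplitudes then pair up into $t$ factors of the form $r_j(\sigma_{n,\ell(j)})^2$. Each surviving term thus depends on at most $t$ bits, and its mean is the same as for fully independent bits.

We may therefore compute $\mathbb EP_x^{\otimes t}$ as though the $x_n$ were independent copies of $Y$. The entry vanishes unless $a$ and $b$ agree as multisets. In that case it equals $\prod_nm_n!$, where $m_n$ is the multiplicity of $n$ in $a$. This is the number of permutations carrying $a$ to $b$. Hence $\mathbb EP_x^{\otimes t}=t!\,\Pi_t$, and Lemma 3 applies. ∎

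## 4 Relation to MUBs and spherical designs

For $t=3$, Proposition 4 shows that concatenation needs order $d^4$ states. We now reach order $d^3$ by using the lines and circles of a finite plane. The proof rests on the fact that a triangle is determined, up to rotation and reflection, by its side lengths.

### 4.1 State $3$-designs from MUBs

Let $q$ be any prime power, even or odd. Put $V=\mathbb F_{q^2}$ and $\bar v=v^q$. The rotations $U=\{u\in V:u\bar u=1\}$ form a cyclic group of order $q+1$, with generator $\zeta$. Fix an additive character $\chi$ of $V$ that is nontrivial on the subgroup $\{y-\bar y:y\in V\}$.

Consider the twisted group algebra spanned by unitaries $W(v)$, $v\in V$, with
$$W(v)W(v')=\chi(v\bar v')\,W(v+v').\tag{4}$$
This relation implies
$$W(a)W(v)W(a)^\dagger=\chi(a\bar v-\bar av)\,W(v).\tag{5}$$
For $v\neq0$, the factor in Eq. (5) is a nontrivial character of $a$. The algebra is thus a $C^*$-algebra of dimension $q^2$ whose center consists of scalars, and we identify it with the $q\times q$ matrices. By Eq. (5), $\operatorname{Tr}W(v)=q\,\delta_{v,0}$. The $W(v)$ therefore form an orthogonal basis of the matrices. Up to phases, they are the usual Weyl operators.

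For an orthonormal basis $B$ of $\mathbb C^q$, let $\mathcal D_B$ be the orthogonal projection onto the matrices that are diagonal in $B$.

*Line bases.* Let $L$ be one of the $q+1$ one-dimensional $\mathbb F_q$-subspaces of $V$. The $q$ operators $W(v)$ with $v\in L$ commute, so they span the diagonal matrices of a basis $B_L$. Consequently,
$$\mathcal D_{B_L}(W(v))=\mathbf 1_{v\in L}\,W(v).\tag{6}$$
These bases form the standard complete set of MUBs [4]. Call their union $\mathcal M$.

*Circle bases.* The map $W(v)\mapsto W(\zeta v)$ preserves Eq. (4), so it is conjugation by a unitary $R$. The commutant of $R$ has a basis consisting of the sums of $W(v)$ over the $U$-orbits in $V$. There are $1+(q^2-1)/(q+1)=q$ orbits. The dimension of the commutant is also the sum of the squared eigenvalue multiplicities, so $R$ has simple spectrum. Let $C_0$ be its eigenbasis. Averaging over powers of $R$ projects onto the commutant, and hence
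$$\mathcal D_{C_0}(W(v))=\frac1{q+1}\sum_{u\in U}W(uv).\tag{7}$$
Let $\mathcal C$ be the union of the $q^2$ translated bases $C_a=W(a)C_0$, for $a\in V$.

**Theorem 10.** *For every prime power $q$,*
$$\frac{(q+1)^2}{q^2}\sum_{\psi\in\mathcal C}P_\psi^{\otimes3}+\sum_{\psi\in\mathcal M}P_\psi^{\otimes3}=6\,\Pi_3.\tag{8}$$
*Thus $\mathcal C\cup\mathcal M$ is a state $3$-design when total weights $\frac{q+1}{q+2}$ and $\frac1{q+2}$ are spread uniformly over $\mathcal C$ and $\mathcal M$, respectively. It has exactly $q^3+q^2+q$ states.*

*Proof.* We first check that the states are distinct. Suppose that $\psi\in C_0$ is an eigenvector of $W(v)$ for some $v\neq0$. Applying $R$ shows that it is an eigenvector of all $q+1$ operators $W(uv)$. By Eq. (5), Weyl operators with a common eigenvector commute. This is impossible, since at most $q$ commuting unitaries can be linearly independent. By Eq. (5) again, no state of $\mathcal C$ is such an eigenvector, so $\mathcal C$ and $\mathcal M$ are disjoint.

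If $W(a)\psi\propto\psi'$ with $\psi,\psi'\in C_0$, then applying $R$ gives $W(\zeta a)\psi\propto\psi'$. So $\psi$ is an eigenvector of $W((\zeta-1)a)$, which forces $a=0$. Hence $|\mathcal C|=q^3$, while $|\mathcal M|=q^2+q$.

To prove Eq. (8), we take its trace against each $W_1\otimes W_2\otimes W_3$, where $W_j=W(v_j)$. Put $\tau=\operatorname{Tr}W_1W_2W_3$ and $\tau'=\operatorname{Tr}W_3W_2W_1$. Since $6\Pi_3$ is the sum of the six permutation operators, the right side gives
$$H=\operatorname{Tr}W_1\operatorname{Tr}W_2\operatorname{Tr}W_3+\sum_{\text{cyclic}}\operatorname{Tr}(W_1W_2)\operatorname{Tr}W_3+\tau+\tau'.$$
On the left side, the sum over a basis $B$ gives
$$f_B=\sum_{\psi\in B}\prod_{j=1}^3\langle\psi|W_j|\psi\rangle=\operatorname{Tr}\big[\mathcal D_B(W_1)\mathcal D_B(W_2)\mathcal D_B(W_3)\big].$$
By Eq. (6), $\sum_Lf_{B_L}=m\tau$, where $m$ is the number of subspaces $L$ containing all three $v_j$. By Eq. (5), $\sum_af_{C_a}$ equals $q^2f_{C_0}$ if $v_1+v_2+v_3=0$, and it vanishes otherwise. If $v_1+v_2+v_3\neq0$, then also $\tau=H=0$, so the two sides agree.

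Assume from now on that $v_1+v_2+v_3=0$. Using Eq. (7), and removing a common rotation by conjugating with a power of $R$, we get
$$S:=(q+1)^2f_{C_0}=\sum_{u_2,u_3\in U}\operatorname{Tr}\big[W(v_1)W(u_2v_2)W(u_3v_3)\big].$$
Only terms with $v_1+u_2v_2+u_3v_3=0$ contribute. We must show that $S+m\tau=H$.

*All three $v_j$ are zero.* Here $S=q(q+1)^2$ and $m\tau=q(q+1)$. Their sum is $q^3+3q^2+2q=H$.

*Exactly one is zero.* By symmetry, take $v_3=0$. Then $u_2=1$ and $u_3$ is free, so $S=(q+1)\tau$. Also $m=1$ and $\tau'=\tau$, so $H=(q+2)\tau=S+m\tau$.

*None is zero.* Now $H=\tau+\tau'$. Put $y=v_2/v_1$ and $y'=u_2y$, so that $y'$ ranges over the elements with the same norm as $y$. A suitable $u_3$ exists, and is then unique, exactly when $1+y'$ and $1+y$ have equal norms. Equivalently,
$$y'\bar y'=y\bar y\quad\text{and}\quad y'+\bar y'=y+\bar y,$$
which means that $y'\in\{y,\bar y\}$.

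The choice $y'=y$ contributes $\tau$. The choice $y'=\bar y$ gives the triple $(u\bar v_1,u\bar v_2,u\bar v_3)$ with $u=v_1/\bar v_1\in U$. By Eq. (4), it contributes
$$q\,\chi(\bar v_1v_2+\bar v_1v_3+\bar v_2v_3)=\tau'.$$
If $y\notin\mathbb F_q$, the two choices differ, so $S=\tau+\tau'$ and $m=0$. If $y\in\mathbb F_q$, they coincide, so $S=\tau=\tau'$ and $m=1$. In both cases $S+m\tau=H$.

This proves Eq. (8). Dividing by $6\operatorname{Tr}\Pi_3=q(q+1)(q+2)$ gives the stated weights. ∎

The last case explains the role of the MUBs. A degenerate triangle is its own mirror image, so the circle bases count it only once, and the line bases supply the missing term.

Combining Theorem 10 with Eq. (1), Lemma 3 and the prime number theorem gives the following.

**Corollary 11.** *If $q$ is the least prime power with $q\geq d$, then*
$$\tfrac12d^2(d+1)\leq N_3(d)\leq q^3+q^2+q=(1+o(1))\,d^3 .$$

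**Example 12 ($d=3$).** We can take $R$ to be the Fourier matrix. Then $C_0$ consists of $(0,1,-1)$ and $(1\pm\sqrt3,1,1)$, normalized. Its $27$ Weyl translates each have weight $4/135$, and the $12$ MUB states each have weight $1/60$. As a check, the expectation of Eq. (8) in $|0\rangle^{\otimes3}$ reads $\frac{16}{9}\cdot\frac{21}{8}+\frac43=6$.

### 4.2 Uniformly weighted $3$-designs

The two weights in Theorem 10 differ by a factor of $1+O(1/q)$. One extra coordinate is enough to absorb this difference.

**Theorem 13.** *For every sufficiently large prime power $q$, there is a uniformly weighted state $3$-design in dimension $q+1$ with exactly $28(q^3+q^2+q)$ states.*

*Proof.* The set $\mathcal M$ is a uniformly weighted $2$-design [5]. A partial trace of Eq. (8) then shows that $\mathcal C$ is one too. We will choose seven-element sets $Y_{\mathcal C},Y_{\mathcal M}\subset(0,1)$. Fix a unit vector for each $\psi\in\mathcal C\cup\mathcal M$ and take the states
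$$\sqrt{1-y}\,\psi\oplus i^l\sqrt y,\qquad l=0,1,2,3,$$
where $y\in Y_{\mathcal C}$ if $\psi\in\mathcal C$, and $y\in Y_{\mathcal M}$ if $\psi\in\mathcal M$. These states are distinct.

A Haar state in dimension $q+1$ has the same form, with a Haar state $\psi$, a uniform phase in place of $i^l$, and $y\sim\mathrm{Beta}(1,q)$, all independent. Under either phase distribution, an entry of the third moment averages to zero or to $(1-y)^ky^{3-k}$ times an entry of $P_\psi^{\otimes k}$, for some $k\leq3$.

Let $\epsilon=(q+1)/(q^2+q+1)$ be the fraction of states coming from $\mathcal M$. Write $\langle\cdot\rangle_{\mathcal C}$ and $\langle\cdot\rangle_{\mathcal M}$ for averages over $Y_{\mathcal C}$ and $Y_{\mathcal M}$. It suffices to arrange that
$$(1-\epsilon)\langle y^j\rangle_{\mathcal C}+\epsilon\langle y^j\rangle_{\mathcal M}=\frac{j!}{(q+1)\cdots(q+j)}\qquad(j=1,2,3)\tag{9}$$
and
$$\epsilon\,\langle(1-y)^3\rangle_{\mathcal M}=\frac1{q+2}\cdot\frac q{q+3}.\tag{10}$$
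Indeed, Eq. (9) matches the first three moments of $y$. This handles $k\leq2$, because both families are $2$-designs. For $k=3$, the overall mean of $(1-y)^3$ is $q/(q+3)$, and Eq. (10) splits it between the two families in the proportions required by Theorem 10.

Equation (10) asks for an average of $1-5/q+O(q^{-2})$. Take $Y_{\mathcal M}=\{j\eta/q:1\leq j\leq7\}$. For $0\leq\eta\leq1$, its average is $1-12\eta/q+O(q^{-2})$. For large $q$, the intermediate value theorem gives a solution $\eta\in(0,1)$.

Equation (9) now prescribes values $\langle(qy)^j\rangle_{\mathcal C}=j!+O(1/q)$. Appendix A gives seven distinct positive numbers whose first three moments are $1,2,6$. The Jacobian of these moments in any three of the numbers is a nonzero multiple of a Vandermonde determinant. For large $q$, the inverse function theorem therefore gives a small perturbation with the prescribed moments. Dividing it by $q$ yields $Y_{\mathcal C}$. ∎

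### 4.3 Spherical designs

**Corollary 14.** *The sphere $S^{n-1}$ has weighted $(2t+1)$-designs of size $O_t(n^{\lfloor3t/2\rfloor})$ and weighted $7$-designs of size at most $(1+o(1))n^3$. If $n\in\{2q+2,2q+3\}$ for a sufficiently large prime power $q$, it has a uniformly weighted $7$-design of size $O(n^3)$.*

*Proof.* Take unit vectors representing a state $t$-design in dimension $d=\lceil n/2\rceil$, and multiply them by all $(2t+2)$th roots of unity. A monomial of total degree at most $2t+1$ then averages to zero unless its degree and conjugate degree agree. In that case the state design integrates it correctly. We obtain an antipodal $(2t+1)$-design on $S^{2d-1}$.

If $n$ is odd, delete a real coordinate and normalize as in Lemma 3. This gives the correct moments in degree $2t$. Lower even degrees follow on multiplying by powers of $\|x\|^2$, and odd degrees vanish by symmetry. The size is at most $(2t+2)N_t(\lceil n/2\rceil)$, so Theorem 9 and Corollary 11 give the weighted claims.

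For $n=2q+2$, apply the same construction to Theorem 13. For $n=2q+3$, use the following result of Delchev and Yordanov [15]: for odd $n\geq9$, a uniformly weighted state $3$-design of size $N$ in dimension $(n-1)/2$ yields a uniformly weighted $7$-design of size $110N$ on $S^{n-1}$. ∎

The cubic order is optimal, since any $7$-design on $S^{n-1}$ has $\Omega(n^3)$ points [2, 10].

## 5 Conclusion and open questions

We have shown that $N_3(d)=\Theta(d^3)$, and we have lowered the exponent for $t\geq4$ from $2t-1$ to $\lfloor3t/2\rfloor$. Several questions remain.

**Higher strength.** Is $N_t(d)=O_t(d^t)$ for all $t$? The first open case is $t=4$, where the bounds now have orders $d^4$ and $d^6$. By Proposition 4, concatenation cannot narrow this gap.

**Constants.** Corollary 11 leaves a factor of two for $3$-designs. We made no attempt to control $C_t$ in Theorem 9. How few bits and phases suffice in Proposition 8?

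**Uniform weights.** Deleting coordinates destroys uniformity, so Theorem 13 covers only special dimensions. Do uniformly weighted $3$-designs of cubic size exist in every dimension?

**Other sets of MUBs.** Theorem 10 uses the standard complete set. Can every complete set of MUBs be extended to a $3$-design by $O(d^2)$ further bases?

## Appendix A: Seven numbers with moments $1,2,6$

Let
$$\alpha=\tfrac1{\sqrt6}(6,-1,-1,-1,-1,-1,-1),\qquad\beta=\tfrac1{\sqrt{10}}(0,-5,-3,-1,1,3,5),$$
and put $\xi=c\,\alpha+\sqrt{1-c^2}\,\beta$. The entries of $\xi$ have mean $0$, mean square $1$, and mean cube $(8c^3-3c)/\sqrt6$. The last quantity is below $2$ at $c=0.99$ and above $2$ at $c=1$, so it equals $2$ for some $c\in(0.99,1)$. For this $c$, the numbers $1+\xi_j$ have moments $1,2,6$. The first of them exceeds $3$. Since $0<\sqrt{1-c^2}<0.15$, the other six are distinct and lie in $(0.3,1)$.

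## References

1. J. T. Iosue, T. C. Mooney, A. Ehrenberg and A. V. Gorshkov, *Projective toric designs, quantum state designs, and mutually unbiased bases*, Quantum **8**, 1546 (2024).
2. P. Delsarte, J.-M. Goethals and J. J. Seidel, *Spherical codes and designs*, Geom. Dedicata **6**, 363 (1977).
3. A. J. Scott, *Tight informationally complete quantum measurements*, J. Phys. A **39**, 13507 (2006).
4. W. K. Wootters and B. D. Fields, *Optimal state-determination by mutually unbiased measurements*, Ann. Phys. **191**, 363 (1989).
5. A. Klappenecker and M. Rötteler, *Mutually unbiased bases are complex projective 2-designs*, arXiv:quant-ph/0502031.
6. H.-Y. Huang, R. Kueng and J. Preskill, *Predicting many properties of a quantum system from very few measurements*, Nat. Phys. **16**, 1050 (2020).
7. G. Kuperberg, *Numerical cubature from Archimedes' hat-box theorem*, SIAM J. Numer. Anal. **44**, 908 (2006).
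8. B. G. Bodmann and J. Haas, *Achieving the orthoplex bound and constructing weighted complex projective 2-designs with Singer sets*, Linear Algebra Appl. **511**, 54 (2016).
9. G. Kuperberg, *Numerical cubature using error-correcting codes*, SIAM J. Numer. Anal. **44**, 897 (2006).
10. T. Dillon, *Fixed-strength spherical designs*, arXiv:2502.06002.
11. R. Kueng and D. Gross, *Qubit stabilizer states are complex projective 3-designs*, arXiv:1510.02767.
12. Z. Yang, D. Chen and H. Zhu, *Optimal shadow estimation with minimal measurement settings*, arXiv:2606.20003.
13. A. Arman, A. Bondarenko, A. Prymak and D. Radchenko, *A construction of spherical 5-designs with $O(d^2)$ points*, arXiv:2606.01376.
14. R. Misawa, *Explicit construction of spherical 5- and 7-designs*, arXiv:2602.19757.
15. K. Delchev and B. Yordanov, *Efficient lifts into odd dimensions of spherical 5- and 7-designs with balanced halves*, arXiv:2610.12767.
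16. N. Victoir, *Asymmetric cubature formulae with few points in high dimension for symmetric measures*, SIAM J. Numer. Anal. **42**, 209 (2004).
17. A. Ambainis and J. Emerson, *Quantum t-designs: t-wise independence in the quantum world*, arXiv:quant-ph/0701126.
18. W. K. Wootters and D. M. Sussman, *Discrete phase space and minimum-uncertainty states*, arXiv:0704.1277.
19. S. Gurevich, R. Hadani and N. Sochen, *The finite harmonic oscillator and its applications to sequences, communication, and radar*, IEEE Trans. Inf. Theory **54**, 4239 (2008).
20. H. Zhu, R. Kueng, M. Grassl and D. Gross, *The Clifford group fails gracefully to be a unitary 4-design*, arXiv:1609.08172.
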